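\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\s{\sigma}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\Z{{\mathbb Z}}
\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\cL{{\mathcal L}}
\def\cU{{\mathcal U}}
\def\fS{{\mathfrak S}}
\def\fR{{\mathfrak R}}
\def\fW{{\mathfrak W}}
\def\bn{{\bar n}}
\def\qed{\hfill\rule{.2cm}{.2cm}\medskip}
\def\proof{\noindent{\bf Proof. }}
\def\proofof#1{\medskip\noindent{\bf Proof of #1. }}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{corol}[theo]{Corollary}
\newtheorem{lm}[theo]{Lemma}

\title{Nonlinear harnesses interacting with a wall:\\
universality of nonequilibrium wetting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A serial harness becomes a surface of Kardar--Parisi--Zhang type when the
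average of the neighboring heights is replaced by their maximum or their
minimum. Against a wall, such a surface undergoes a wetting transition which
was predicted in the 1990s to belong to one of two ``multiplicative noise''
universality classes, each with a critical exponent of its own. We prove this in
one dimension. At and near the transition the surface has a scaling limit, which
we construct from the directed landscape. The density of contacts with the wall
is $n^{-\theta+o(1)}$ at time $n$ at the transition, and $a^{3\theta/2+o(1)}$ in
the long run at distance $a$ from it. The exponent $\theta$ depends only on the
sign of the nonlinearity, and the two signs give different exponents. The results
hold for hard and soft walls whenever the free surface converges to the KPZ
fixed point with exponential tail bounds. This includes harnesses with
exponential noise and the Fisher--KPP equation with multiplicative space-time
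white noise.
\end{abstract}

\section{Introduction and results}

In the serial harness of Hammersley (1967) every height is replaced, at each
time, by an average of neighboring heights plus a noise. Ferrari, Fontes,
Niederhauser and Vachkovskaia (2004) forbade negative heights and estimated how
fast the wall repels the surface. Since the averaging is linear, the mean push
received from the wall equals the increment of the mean height, and one exponent
describes both. This identity is lost when the rule is nonlinear. The frequency
of contact with the wall is then expected to be governed by a new critical
exponent. We show that in one dimension this exponent exists and is universal.

Let $\Gamma=\{(i,n)\in\Z^2: i+n\hbox{ even}\}$ and let $\eps_n(i)$,
$(i,n)\in\Gamma$, be i.i.d., with $\eps+2$ exponential of mean one. Fix a sign
$\s=\pm$. The \emph{extremal harness} with a wall is given by $W_0\equiv0$ and
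\begin{equation}\label{harness}
W_n(i)=\Big(\s\max\{\s W_{n-1}(i-1),\,\s W_{n-1}(i+1)\}+\s\eps_n(i)-a\Big)^+ ,
\end{equation}
with linear interpolation between sites. It takes the larger neighbor if $\s=+$
and the smaller one if $\s=-$. The noise is normalized so that without the wall
the surface has asymptotic velocity $-a$. For $a<0$ it escapes linearly, and we
consider $0\le a\le1$.

The continuum models for the same phenomenon are the equations
\begin{align}
\partial_tu&=\tfrac12\partial_x^2u+u\xi+(\tfrac1{24}+a)u-u^{1+p}&&(\s=-),\label{mn1}\\
\partial_tu&=\tfrac12\partial_x^2u+u\xi+(\tfrac1{24}-a)u+1&&(\s=+),\label{mn2}
\end{align}
on the whole line, in the It\^o sense, where $\xi$ is space-time white noise,
$p>0$ and $u(0,\cdot)\equiv1$. The height is $W_n=\s\log u(n,\cdot)$. It evolves
by the KPZ equation, and the last term acts as a soft wall at level zero.

In all cases we study, for $(i,n)\in\Gamma$, the mean height and the order
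parameter
\[
\mu_n(a):=\E W_n(i),\qquad \rho_n(a):=\E e^{-W_n(i)} .
\]
For \eqref{mn1}, $\rho_n(a)$ is the mean population density $\E u(n,0)$.

We next describe the limit. Let $\phi(x)=1+|x|$ and let $\cU$ be the set of
continuous functions $f$ on $\R$ with $f/\phi$ bounded. Let $\cL(x,r;y,t)$ be the
directed landscape of Dauvergne, Ortmann and Vir\'ag (2022). The KPZ fixed point
of sign $\s$ is the evolution
\[
\fS_{r,t}f(y)=\s\sup_x\{\s f(x)+\cL(x,r;y,t)\}.
\]
Given a drift $b\ge0$, a partition $\Pi=\{r=r_0<\dots<r_k=t\}$ and
$|\eta|\le1$, put $\fR^{\Pi,\eta}f=f_k$, where
\begin{equation}\label{split}
f_0=f\vee\eta\phi,\qquad
f_i=\big(\fS_{r_{i-1},r_i}f_{i-1}-b(r_i-r_{i-1})\big)\vee\eta\phi .
\end{equation}
Define
\[
\fR^b_{r,t}f=\sup_\Pi\fR^{\Pi,0}f,\qquad \fW^b_t=\fR^b_{0,t}0,\qquad
q(T)=\P\Big(\inf_{|x|\le1}\fW^0_T(x)\le1\Big).
\]
We omit $b$ when it is zero. The function $q$ is nonincreasing, because
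$\fR_{-T,0}0$ is nondecreasing in $T$.

Our proofs use only a few properties of the models. Call a family of random
variables \emph{tame} if, for some $c,C>0$, each member $X$ satisfies
$\P(X>v)\le Ce^{-cv}$ for all $v\ge0$. Suppose that the noise is independent at
different integer times. Suppose that the noise of time $n$ determines a map
$S_n:\cU\to\cU$, the \emph{free step}, which preserves order and commutes with
adding constants, and a nonnegative function $\zeta_n\in\cU$ with
$\sup_{|x|\le1}\zeta_n(x)$ tame. Their laws are invariant under the shifts of
$\Gamma$. Write $S_{m,n}=S_n\cdots S_{m+1}$. For constants $\alpha,\lambda>0$,
\emph{scale $N$} means that time is measured in units $N$, space in units
$\lambda N^{2/3}$ and height in units $\alpha N^{1/3}$. A superscript indicates the
scale: $W^N_t(x)=W_{\lfloor tN\rfloor}(\lambda N^{2/3}x)/(\alpha N^{1/3})$, and
similarly $S^N_{r,t}$ and $\zeta^N_t$. We assume:
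\begin{itemize}
\item[(F1)] For each $L\ge0$ the family
$\sup_{|y|\le1}|S^N_{0,1}(\pm L|\cdot|)(y)|$, $N\in\N$, is tame.
\item[(F2)] If $f_N\to f$ and $g_N\to g$ locally uniformly, with
$|f_N|,|g_N|\le C\phi$, then $(S^N_{0,1}f_N,S^N_{0,1}g_N)$ converges in law to
$(\fS_{0,1}f,\fS_{0,1}g)$, locally uniformly.
\end{itemize}
A \emph{wall process of sign $\s$} consists of such a free dynamics and, for each
$a\in[0,1]$, an adapted $\cU$-valued process $(W_n)$ with $W_0\equiv0$, invariant
in law under even spatial shifts, such that, uniformly in $n$ and $a$:
\begin{itemize}
\item[(W1)] $W_n\ge S_nW_{n-1}-a$.
\item[(W2)] If $H\ge0$ and $F\in\cU$ is determined by the first $n-1$ steps, then
$W_n\le S_nF-a+Ce^{-cH}$ almost surely on the event
$\{F\ge W_{n-1}\vee(\zeta_n+H)\}$.
\item[(W3)] $\sup_{|x|\le1}e^{-W_n(x)}$ has bounded moments of every order.
\end{itemize}
Inequalities between functions are meant at all points. In words, the wall only
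pushes up, it is hardly felt far above it, and it is not penetrated deeply.

\begin{prop}\label{examples}
The harness \eqref{harness} is a wall process with $\alpha=\lambda=2$. Equations
\eqref{mn1} and \eqref{mn2} define wall processes with $\alpha=2^{-1/3}$,
$\lambda=2^{1/3}$.
\end{prop}

Our first theorem describes the repulsion. Put
\[
\bn:=\min\{n,a^{-3/2}\}.
\]

\begin{theo}\label{height}
There are constants $m_\s,m'_\s\in(0,\infty)$ such that every wall process of sign
$\s$ has the following properties.
\begin{itemize}
\item[(a)] If $N\to\infty$ and $aN^{2/3}/\alpha\to b<\infty$, then $W^N_t$ converges
in law to $\fW^b_t$, locally uniformly in space and jointly for finitely many $t$.
\item[(b)] $\mu_n(0)\sim m_\s\alpha n^{1/3}$ as $n\to\infty$, and
$\mu_n(a)\sim m'_\s\alpha^{3/2}a^{-1/2}$ as $a\to0$ and $na^{3/2}\to\infty$.
\item[(c)] $c\bn^{1/3}\le\mu_n(a)\le C\bn^{1/3}$ for all large $\bn$.
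\end{itemize}
\end{theo}

The second theorem, our main result, concerns the rare places where the surface
is still near the wall.

\begin{theo}\label{main}
\begin{itemize}
\item[(i)] For each sign the limit
$\theta_\s=-\lim_{T\to\infty}\log q(T)/\log T$ exists.
\item[(ii)] For every wall process of sign $\s$,
\begin{equation}\label{law}
\rho_n(a)=\bn^{-\theta_\s+o(1)}\qquad\hbox{as }\bn\to\infty .
\end{equation}
The same holds for $\E e^{-kW_n(i)}$ with any fixed $k>0$ and, for the harness, for
the contact density $\P(W_n(i)=0)$.
\item[(iii)] The two exponents are different: $0<\theta_+\le\frac13$ and
$\frac23\le\theta_-\le\frac43$.
\end{itemize}
\end{theo}

Thus the order parameter decays as $n^{-\theta_\s+o(1)}$ at the transition. For
$a>0$ and $n\ge a^{-3/2}$ it is $a^{\beta_\s+o(1)}$ as $a\to0$, with the scaling
relation
\[
\beta_\s=\tfrac32\,\theta_\s .
\]
The exponent of \eqref{mn1} does not depend on $p$, and it equals that of a lattice
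model with a hard wall. Written in terms of paths (see \eqref{paths}), the
statement on the contact density at $a=0$ gives two persistence exponents for last
passage percolation.

\begin{corol}
Put i.i.d.\ mean one exponential weights on $\Z^2$ and consider the up-right paths
with $n$ vertices that start at the origin. The probability that every path
collects at most $2k$ on its first $k$ vertices, for all $k\le n$, is
$n^{-\theta_++o(1)}$. The probability that some path collects at least $2k$ on its
first $k$ vertices, for all $k\le n$, is $n^{-\theta_-+o(1)}$.
\end{corol}

We do not determine the numerical values of $\theta_\pm$. Simulations give
$\theta_+\approx0.23$ and $\theta_-\approx1.18$; see the review of Barato (2010).
For other noise laws the theorems reduce universality with a wall to (F1) and
(F2), which concern the free surface only.

The multiplicative noise classes were identified by Grinstein, Mu\~noz and Tu
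(1996), Tu, Grinstein and Mu\~noz (1997) and Mu\~noz and Hwa (1998). These papers
predicted, by scaling arguments and simulations, that the transition inherits its
space and time scales from the KPZ equation, while the order parameter has an
independent exponent which depends on the sign. Hinrichsen, Livi, Mukamel and
Politi (1997) introduced lattice models of nonequilibrium wetting, and Pikovsky
and Kurths (1994) related KPZ surfaces to the synchronization of extended chaotic
systems.

Rigorous work on surfaces moving above a wall has dealt with linear or reversible
dynamics. The speed of repulsion was studied by Dunlop, Ferrari and Fontes (2002),
Ferrari, Fontes, Niederhauser and Vachkovskaia (2004) and Deuschel and Nishikawa
(2007). Convergence to the reflected stochastic heat equation was proved by Funaki
and Olla (2001), Etheridge and Labb\'e (2015) and Faug\`ere and Labb\'e (2025).
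Closer to \eqref{mn1}, Khoshnevisan, Kim, Mueller and Shiu (2023) established the
existence of two phases on a circle, and Garet and Marchand (2013) proved
extinction of the critical branching random walk in a space-time random
environment. We know of no published proof of the scaling limit, or of the
existence of the exponent, for any model in either class.

For Theorem \ref{height} we lift the surface until it no longer meets the wall and
compare it with the free process. This device comes from Dunlop, Ferrari and Fontes
(2002); we repeat it on short time intervals, so that the lift becomes negligible.
For Theorem \ref{main} we show that, in order to touch the wall, the surface has to
come down through a geometric sequence of scales, and we compute the cost of each
step in the limit. The plan is modeled on the treatment of arm exponents in
percolation by Kesten (1987) and Smirnov and Werner (2001). It rests on the
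following two lemmas. Let $\underline\theta$ and $\overline\theta$ be the lower and
upper limits of $-\log q(T)/\log T$.

\begin{lm}\label{upper}
For every wall process there is $C_0$ with the following property. Let
$\Lambda\ge4$ and $K=C_0\log\Lambda$, and let $R\ge64$ be an integer with
$q((R-1)/K^3)<1/\Lambda$. Then, for each $k>0$,
\[
\E e^{-kW_n(i)}\le\bn^{-\log(\Lambda/3)/\log R+o(1)} .
\]
\end{lm}

The event defining $q$ starts from the lowest possible surface and asks for one low
point, so it cannot be iterated. The main step is to show that, at the same
exponent, one can pass from a whole profile to a smaller copy of it. For a function
$f$ write $f_s(x)=sf(x/s^2)$.

\begin{lm}\label{block}
Let $\theta'>\underline\theta$. There are $K\ge1$, $s\ge8$, $t>0$ and $z\in\R$ such
that, for all large integers $L$, the function $\psi(x)=K+2\min\{x^2,L|x|\}$
satisfies
\[
\P\big(\fR_{0,t}\,\psi_s(\cdot-z)\le\psi-1\big)>s^{-3\theta'} .
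\]
\end{lm}

Theorem \ref{height} is proved in Sections \ref{s2} and \ref{s3}, the two lemmas in
Sections \ref{s4} and \ref{s5}, Theorem \ref{main} in Section \ref{s6} and
Proposition \ref{examples} in Section \ref{s7}.

We close with a remark on the form of the wall in \eqref{harness}. When the
proposed height is negative, one could also reflect it, or discard the noise and the
drift and keep the extremal neighbor. Both rules put the new height in
$[0,1+|\eps_n(i)|]$, which is all that Section \ref{s7} uses. They therefore give the
same scaling limit and the same law \eqref{law}.

\section{Moderate deviations for the free and the wall process}\label{s2}

In the general arguments we write the formulas for $\alpha=\lambda=1$; other values
only alter constants. Times are rounded to integers and centers of translations to
$\Gamma$. This moves points by a bounded amount before rescaling, and affects
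neither tameness nor limits. In particular $W_n(0)$ stands for the height at a site of
$\Gamma$. Estimates for a time interval that starts at $0$ hold for any starting
time, with $W_0$ replaced by the surface at that time.

\begin{lm}\label{chain}
Fix $L,t>0$. There is a tame family $A_N\ge1$, $N\ge1$, determined by the noise in
$(0,tN]$, such that for all $0\le r<r'\le t$ in $N^{-1}\Z$, all $L$-Lipschitz $g$ and
all $y$,
\[
|S^N_{r,r'}g(y)-g(y)|\le(r'-r)^{1/4}(A_N+|y|),\qquad
\zeta^N_{r'}(y)\le N^{-1/6}(A_N+|y|).
\]
\end{lm}

\proof
Call $(km,(k+1)m]\subset(0,tN]$ a block if $m$ is a power of two, and for each block
cut the line into windows of length $m^{2/3}$. A function that is
$(L+t^{1/4})$-Lipschitz at scale $N$ has, at scale $m$, a Lipschitz constant bounded
in terms of $L$ and $t$. It lies between two cones of that slope with a common vertex
above any given window. By (F1), the block displaces every such function by at most
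$m^{1/3}E$ on the window, where the variables $E$, one for each block and window, are
tame.

Let $A_N$ be the least number, at least $1$, for which the bound on $\zeta$ holds and
$E\le\frac1{20}(N/m)^{1/12}(A_N+|y|)$ whenever $N^{2/3}y$ is in the window of $E$. For
$v\ge1$,
\[
\P(A_N>v)\le C\sum_{j\ge0}\Big(N^{5/3}e^{-cN^{1/6}(v+j)}
+\sum_m(N/m)^{5/3}e^{-c(N/m)^{1/12}(v+j)}\Big)\le C'e^{-c'v}.
\]
At scale $N$ a block displaces an $(L+t^{1/4})$-Lipschitz function by at most
$\frac1{20}(m/N)^{1/4}(A_N+|y|)$. The interval $(rN,r'N]$ is a disjoint union of blocks
with at most two of each length, and $2\sum_{j\ge0}2^{-j/4}<20$. Apply these blocks in
turn to the bounds $g\pm h(A_N+|\cdot|)$, where $h\le(r'-r)^{1/4}$ is the sum of the
coefficients used so far. These functions are $(L+t^{1/4})$-Lipschitz, so the
induction goes through. \qed

By (W3) and a union bound, at each time $r$,
\begin{equation}\label{floor}
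\P\big(W^N_r\ge-N^{-1/6}\phi\big)\ge1-Ce^{-cN^{1/6}} .
\end{equation}
In upper bounds we may keep or drop the drift. Let $a'$ be either $a$ or $0$, and let
$b_N=a'N^{2/3}$.

\begin{lm}\label{lift}
Let $g\in\cU$ be deterministic. Almost surely on the event that
\[
S^N_{0,r}g-b_Nr\ge\zeta^N_{r+1/N}+N^{-1/6}\qquad\hbox{for all }0\le r<t,\ r\in N^{-1}\Z,
\]
we have $W^N_t\le S^N_{0,t}(W^N_0\vee g)-b_Nt+te_N$, where $e_N=CNe^{-cN^{1/6}}$.
\end{lm}

\proof
Let $F_r$ be the right-hand side with $r$ in place of $t$. It is adapted, and on the
event it exceeds the next $\zeta$ by $H=N^{1/6}$ in the original units. By (W2),
$W^N_r\le F_r$ implies $W^N_{r+1/N}\le F_{r+1/N}$. \qed

Put $\kappa=1+t^{1/4}$ and apply this to the countably many functions
$g=b_Nt+j+\kappa|\cdot|$, $j\in\N$. By Lemma \ref{chain} the event occurs for
$j=\lceil\kappa A_N+1\rceil$. Using Lemma \ref{chain} again, if $W^N_0\le f$ with $f$
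$L$-Lipschitz, then
\begin{equation}\label{apriori}
W^N_r(y)\le\max\{f(y),\,b_Nt+\kappa|y|\}-b_Nr+t^{1/4}|y|+D,\qquad r\le t .
\end{equation}
Here $D$ is determined by the noise of the interval. It is tame, with constants that
depend on $L$ and $t$ but not on $b_N$.

\begin{lm}\label{tight}
The variables $\bn^{-1/3}\sup_{|x-x_0|\le\bn^{2/3}}W_n(x)$, with $n\ge1$,
$a\in[0,1]$ and $x_0\in\R$, are tame.
\end{lm}

\proof
Let $N=\min\{n,\lceil(b_0/a)^{3/2}\rceil\}$, with a constant $b_0\ge1$ chosen below. Cut
$(0,n]$ into intervals of length $N$, the first possibly shorter. For $i\in\Z$ let
$F_k(i)$ be the supremum of $W^N(y)-|y-i|$ at the end of the $k$th interval. Put
$b=aN^{2/3}$. Applying \eqref{apriori} around each integer $j$, with $t=1$ and
$f=F_k(j)+|\cdot-j|$, gives
\[
F_{k+1}(i)\le\sup_j\big\{(F_k(j)-b)^++D_{k,j}-|i-j|\big\},
\]
with $D_{k,j}$ tame and independent of $F_k$. For $k=0$ use $a'=0$ and $F_0=0$. Hence,
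for a small $c>0$, the numbers $v_k=\sup_i\E e^{cF_k(i)}$ satisfy $v_1\le C_1$ and
$v_{k+1}\le C_1(1+e^{-cb}v_k)$, where $c$ and $C_1$ do not depend on $b$. If there is
more than one interval then $b\ge b_0$. Choosing $b_0$ with $C_1e^{-cb_0}\le\frac12$, we
get $v_k\le2C_1$. Since $\bn\le N\le C\bn$, the lemma follows. \qed

\section{The scaling limit}\label{s3}

We use the following facts from Dauvergne, Ortmann and Vir\'ag (2022, Section 10). The
landscape is continuous, its restrictions to time intervals with disjoint interiors are
independent, and
\[
\cL(x,r;y,t)=\max_z\{\cL(x,r;z,r')+\cL(z,r';y,t)\},\qquad r<r'<t .
\]
The variable $\cL(0,0;0,1)$ has the GUE Tracy--Widom law, whose support is $\R$. The
law of $\cL$ is invariant under translations, under multiplying heights, positions and
times by $s,s^2,s^3$, and under the shears
\begin{equation}\label{shear}
\cL^v(x,r;y,t)=\cL(x+vr,r;y+vt,t)+2v(y-x)+v^2(t-r).
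\end{equation}
By their Corollary 10.7 there is $A_0$, with $\P(A_0>v)\le Ce^{-cv^{3/2}}$, such that for
all $w=(x,r;y,r+\tau)$
\[
|\cL(w)+(x-y)^2/\tau|\le A_0\tau^{1/3}\log^{4/3}\big(2(\|w\|+2)/\tau\big)\log^{2/3}(\|w\|+2).
\]
For times in $[0,t]$ this is at most $C_tA_0\tau^{1/4}(\phi(y)^{1/2}+|x-y|^{1/2})$. By
Young's inequality there is therefore a tame $A=A(t)\ge1$ such that
\begin{equation}\label{DL}
\Big|\cL(x,r;y,r+\tau)+\frac{(x-y)^2}\tau\Big|
\le\frac{(x-y)^2}{2\tau}+A\tau^{1/4}\phi(y)^{1/2},\qquad 0\le r<r+\tau\le t .
\end{equation}
We take the least such $A$, which depends only on the times in $[0,t]$. For
$L$-Lipschitz $g$ it follows that
\begin{equation}\label{DL2}
|\fS_{r,r+\tau}g-g|\le L^2\tau/2+A\tau^{1/4}\phi^{1/2}.
\end{equation}

The landscape is the limit in law of exponential last passage percolation (Dauvergne
and Vir\'ag (2021)), and so it inherits Harris' inequality: events which bound $\cL$
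from above by a deterministic continuous function on a deterministic set are
positively correlated. As a consequence,
\begin{equation}\label{positive}
\P\big(\cL(x,0;0,t)\le-K-kx^2\hbox{ for all }x\big)>0
\qquad\hbox{for all }K\hbox{ and all }k<1/(2t).
\end{equation}
Indeed, by \eqref{DL} the inequality holds outside a large interval with positive
probability. By continuity each $x$ has a neighborhood on which it holds with positive
probability, and finitely many of these cover the interval.

Unfolding \eqref{split} gives a formula in terms of paths. For $x_0,\dots,x_k=y$ let
$\ell_i=\sum_{j=i}^{k-1}\cL(x_j,r_j;x_{j+1},r_{j+1})$, so that $\ell_k=0$ and
$\ell_i\le\cL(x_i,r_i;y,t)$ for $i<k$. Then $\fR^{\Pi,\eta}f(y)$ is the supremum (if
$\s=+$) or the infimum (if $\s=-$) over paths of
\begin{equation}\label{value}
\max\Big\{f(x_0)+\s\ell_0-b(t-r_0),\
\max_{0\le i\le k}\big[\eta\phi(x_i)+\s\ell_i-b(t-r_i)\big]\Big\}.
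\end{equation}

\begin{lm}\label{limit}
Almost surely the following holds for all $f\in\cU$ and partitions $\Pi$ of $[0,t]$.
\begin{itemize}
\item[(i)] $\fR^{\Pi,\eta}f\le\fS_{0,t}(f\vee(B+2\phi))$, where $B=2t+A^2t^{1/2}/4$.
\item[(ii)] If $\eta>0$ and the mesh of $\Pi$ is small enough, then
$\fR^{\Pi,-\eta}f\le\fR^b_{0,t}f\le\fR^{\Pi,\eta}f$.
\item[(iii)] $\fR^{\Pi,\eta}f-\fR^{\Pi,-\eta}f\to0$ as $\eta\downarrow0$, locally
uniformly in space and uniformly in $\Pi$.
\end{itemize}
In particular $\fR^b_{0,t}f$ is a random element of $\cU$.
\end{lm}

\proof
By \eqref{DL2}, $\fS_{0,r}(B+2\phi)\ge\phi$ for all $r\le t$. A free surface started above
$B+2\phi$ thus never meets the wall, and (i) follows.

If the mesh is small, \eqref{DL2} gives $\fS_{r_i,r}(\eta\phi)-b(r-r_i)\ge0$ for
$r_i<r\le r_{i+1}$. Hence $\fR^{\Pi',0}f\le\fR^{\Pi,\eta}f$ for every refinement $\Pi'$.
Since $\fR^{\Pi',0}f$ increases under refinement, this gives (ii).

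For (iii) let $y$ range over a compact set and consider paths within $1$ of the optimum.
If $\s=-$, take such a path for the wall $-\eta\phi$. By (i), $-\phi(x_i)-\ell_i$ is bounded
above, so by \eqref{DL} $|x_i|\le M$ for all $i$, with $M$ independent of $\Pi$ and $\eta$.
Raising the wall increases its value by at most $2\eta(1+M)$. If $\s=+$, take such a
path for the wall $\eta\phi$. Its value is at least $-1$. Either the value is the first
term of \eqref{value}, which does not involve $\eta$, or it is attained at an index with
$\phi(x_i)+\ell_i\ge-1$. In that case $|x_i|\le M$, and lowering the wall decreases the
value by at most $2\eta(1+M)$. \qed

Let $\fR_N^{\Pi,\eta}$ be defined by \eqref{split} with $S^N$ and $b_N$ in place of $\fS$
and $b$, and with times in $N^{-1}\Z$ that converge to those of $\Pi$.

\begin{lm}\label{sandwich}
Let $N\to\infty$ and $b_N\to b$, and fix $\eta>0$ and a partition $\Pi$ of $[0,t]$.
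\begin{itemize}
\item[(i)] For $f\in\cU$, $(\fR_N^{\Pi,-\eta}f,\fR_N^{\Pi,\eta}f)$ converges in law to
$(\fR^{\Pi,-\eta}f,\fR^{\Pi,\eta}f)$, jointly with the intermediate surfaces.
\item[(ii)] If $a'=a$, then $W^N_t\ge\fR_N^{\Pi,-\eta}W^N_0$ with probability
$1-O(e^{-cN^{1/6}})$.
\item[(iii)] $W^N_t\le\fR_N^{\Pi,\eta}W^N_0+o(1)$ on an event determined by the noise of
the interval, whose probability tends to $1$ as $N\to\infty$ and then the mesh tends to
$0$.
\end{itemize}
\end{lm}

\proof
By a change of scale, (F2) holds for each interval of $\Pi$. The input of each step of
\eqref{split} is independent of that step, and the supremum of its modulus divided by
$\phi$ is tight, by Lemma \ref{chain}. So (i) follows by induction, using Skorokhod's
representation along subsequences. Part (ii) follows from (W1) and from \eqref{floor} at
the times of $\Pi$.

If the mesh is less than $\delta$ and $N$ is large, then by Lemma \ref{chain}, for
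$r_i\le r\le r_{i+1}$,
\[
S^N_{r_i,r}(\eta\phi)-b_N(r-r_i)\ge(\eta-\delta^{1/4}A_N-b_N\delta)\phi ,
\]
while $\zeta^N+N^{-1/6}\le2N^{-1/6}A_N\phi$. On the event
$(\delta^{1/4}+2N^{-1/6})A_N+b_N\delta\le\eta$, Lemma \ref{lift} applies with $g=\eta\phi$ in
every interval of $\Pi$. This gives (iii). \qed

\proofof{Theorem \ref{height}}
Part (a) follows from Lemmas \ref{sandwich} and \ref{limit}: let $N\to\infty$, then let the
mesh tend to $0$, then let $\eta\to0$. By Lemma \ref{tight} and (W3), $W_n(0)/\bn^{1/3}$ is
uniformly integrable. Hence $\mu_n(a)/n^{1/3}\to\E\fW^b_1(0)$ when $an^{2/3}\to b<\infty$.
This limit is positive. Indeed $\fW^b_1(0)\ge(\s\sup_x\cL(x,0;0,1)-b)^+$, and the supremum is
unbounded above and, by \eqref{positive}, below.

Now let $a\to0$ and $na^{3/2}\to\infty$, and put $N=a^{-3/2}$. Let $w^b$ be the increasing
limit of $\fR^b_{-T,0}0(0)$ as $T\to\infty$. By scaling, $w^b$ has the law of
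$b^{-1/2}w^1$. Fix a small $\delta>0$ and apply Lemma \ref{sandwich} to the last $T$ units of
time. By Lemma \ref{tight} there is a constant $D$, independent of $T$, such that this
interval begins with the surface below $f=D+\delta|\cdot|$ with probability at least
$1-\delta$. So $a^{1/2}W_n(0)$ is asymptotically bounded below in law by $\fW^1_T(0)$ and, up
to an event of probability $\delta$, above by $\fR^1_{0,T}f(0)$.

We claim that $\fR^1_{0,T}f(0)\le\fW^{1-3\delta}_T(0)$ with probability tending to $1$ as
$T\to\infty$. By scaling, $\fW_T(0)$ and $\sup_x\{\cL(x,0;0,T)+x^2/(2T)\}$ are $o(T)$ in
probability. If $\s=+$, the first term of \eqref{value} is then negative for all paths,
and the claim follows. If $\s=-$, a nearly optimal path for initial surface $0$ and drift
$1-3\delta$ has $\ell_0\ge-T-o(T)$. Hence $|x_0|\le2T$ and $f(x_0)\le3\delta T$, and its value
does not increase when we pass to initial surface $f$ and drift $1$. This proves the claim.

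Letting $T\to\infty$ and $\delta\to0$, we see that $a^{1/2}W_n(0)$ converges in law to $w^1$.
Uniform integrability gives (b), with $m_\s=\E\fW_1(0)$ and $m'_\s=\E w^1$. Part (c) follows by
passing to subsequences along which $an^{2/3}$ converges in $[0,\infty]$. \qed

\section{A generic upper bound}\label{s4}

\proofof{Lemma \ref{upper}}
We take $C_0$ so large that $K\ge4$. By scaling, the hypothesis says that
$\P(\min_{|x|\le K^2}\fW_{R-1}\le K)<1/\Lambda$. Note that $\fW_{R-1}=\fR_{0,R-1}(-\phi)$. By Lemma
\ref{limit} we can fix $\eta\in(0,\frac12]$ and a partition $\Pi$ of $[0,R-1]$ such that the
same strict inequality holds for $\fR^{\Pi,-\eta}(-\phi)$, with $b=0$.

Fix a small $\gamma>0$. Let $N_k=R^k$, and choose $k_0,k_1$ so that $N_{k_0}$ and $N_{k_1}$ are
within a factor $R$ of $\bn^\gamma$ and $\bn^{1-\gamma}$. For $k_0\le k<k_1$, \emph{stage} $k$ is
the time interval $(n-N_{k+1},n-N_k]$. Stage $k_0-1$ is $(n-N_{k_0},n]$. For $k\ge k_0$ let
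$V_k=\fR^{\Pi,-\eta}_{N_k}(-\phi)$, computed in stage $k$ with $a'=a$. Let $I_k$ be the
indicator of $\{\min_{|x|\le K^2}V_k\le K\}$, and put $I_{k_0-1}=0$. Since $aN_k^{2/3}\to0$ and
$N_k\to\infty$ uniformly in $k$, Lemma \ref{sandwich}(i) gives $\E I_k\le1/\Lambda$ for large
$\bn$.

By Lemma \ref{sandwich}(ii), apart from an event of probability at most $\exp(-\bn^c)$, each
stage $k\ge k_0$ ends with the surface above $V_k$ at scale $N_k$. We discard this event. If
$I_k=0$, then $V_k>K$ on $[-K^2,K^2]$ and $V_k\ge-\phi/2$ everywhere, so $V_k\ge K-|\cdot|$. In
the original units, with $c_k(x)=-N_k^{-1/3}|x|$,
\begin{equation}\label{high}
W_{n-N_k}\ge KN_k^{1/3}+c_k .
\end{equation}

Let $D_j$ be the least nonnegative number such that the free evolution through stage $j$
takes $c_{j+1}$ to a function above $2c_{j+1}-N_{j+1}^{1/3}D_j$. By Lemma \ref{chain} with
$L=t=1$ these variables are tame, uniformly in $R$. Since $2c_{j+1}\ge c_j$, $R^{1/3}\ge4$ and
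$aN_k\le N_k^{1/3}$, we get from \eqref{high} and (W1) that
\[
W_n(0)\ge N_k^{1/3}\Big(K-1-\sum_{j=k_0-1}^{k-1}4^{-(k-1-j)}D_j\Big).
\]
Say that $j$ \emph{spoils} $k>j$ if $D_j>2^{k-1-j}K/4$. If $I_k=0$ and $k$ is not spoiled,
the sum is at most $K/2$ and $W_n(0)\ge N_{k_0}^{1/3}$. Let $J_j$ be the number of indices
spoiled by $j$. Then $W_n(0)<N_{k_0}^{1/3}$ implies
\[
\sum_{j=k_0-1}^{k_1-1}(I_j+J_j)\ge k_1-k_0 .
\]
The terms are independent, as each is determined by its own stage. If $C_0$ is large, then
$\P(J_j\ge l)\le Ce^{-clK}\le\Lambda^{-3l}$ for $l\ge1$, and so
\[
\E\Lambda^{I_j+J_j}\le\E\Lambda^{I_j}+\sum_{l\ge1}\Lambda^{1+l}\Lambda^{-3l}\le3 .
\]
By Markov's inequality,
\[
\P\big(W_n(0)<N_{k_0}^{1/3}\big)\le3(3/\Lambda)^{k_1-k_0}+\exp(-\bn^c)
\le C\bn^{-(1-2\gamma)\log(\Lambda/3)/\log R}.
\]
On this event use H\"older's inequality and (W3). Off it, $e^{-W_n(0)}$ is smaller than any
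power of $\bn$. Letting $\gamma\to0$ proves the lemma. \qed

\begin{corol}\label{upcor}
If $\theta'<\overline\theta$ and $k>0$, then $\E e^{-kW_n(0)}\le\bn^{-\theta'+o(1)}$.
\end{corol}

\proof
For $\theta'\le0$ use (W3). Otherwise there are arbitrarily large $T$ with
$q(T)<T^{-\theta'}$. Take $\Lambda=T^{\theta'}$ and $R=\lceil TK^3\rceil+1$. Then
$\log(\Lambda/3)/\log R\to\theta'$ as $T\to\infty$. \qed

\section{The limit process near the wall}\label{s5}

In this section we prove Lemma \ref{block}. Throughout, $b=0$, $Q(x)=K+2x^2$, and
$\underline\theta<\theta''<\theta'$. It is enough to find $K,s,t,z$, with $t=s^3/8$ if $\s=+$,
such that
\begin{equation}\label{goal}
\P\big(\fR_{0,t}\,\psi_s(\cdot-z)\le Q-1\hbox{ for all }L\in\N\big)>s^{-3\theta'} .
\end{equation}
Indeed $\psi=Q$ on $[-L,L]$, and the rest of the line is handled by the bound
\begin{equation}\label{far}
\big(\fR_{0,t}\,\psi_s(\cdot-z)\big)(y)\le4L|y-z|/s+B'\phi(y),
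\end{equation}
where $B'$ is a finite random variable independent of $L$. For $\s=-$, \eqref{far} follows
from Lemma \ref{limit}(i) by taking $x=y$ in the definition of $\fS$. For $\s=+$, the square
root of $\min\{x^2,L|x|\}$ is subadditive, which gives
\[
\psi_s(x-z)\le sK+4L|y-z|/s+4(x-y)^2/s^3 .
\]
As $4/s^3=1/(2t)$, \eqref{far} follows from Lemma \ref{limit}(i) and \eqref{DL}. If
$L\ge|z|\vee2B'$ and $|y|\ge L$, the right side of \eqref{far} is at most
$2L|y|\le\psi(y)-1$. Since $\P(2B'>L)\to0$, \eqref{goal} implies Lemma \ref{block}.

\proofof{\eqref{goal} for $\s=+$}
By \eqref{value},
\begin{equation}\label{plus}
\fW_t(y)=\sup_{x,\ 0\le r<t}\cL(x,r;y,t)^+,\qquad \fR_{0,t}f=\fS_{0,t}f\vee\fW_t .
\end{equation}
The function $T^{\theta''}q(T)$ is unbounded but locally bounded. Taking points where it is
at least half its supremum over longer and longer intervals $(0,T_0]$, we find arbitrarily
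large $T$ with
\begin{equation}\label{doubling}
q(T)\ge T^{-\theta''},\qquad q(T')\le2(T/T')^{\theta''}q(T)\quad\hbox{for all }0<T'\le T .
\end{equation}
Put $t=T-1$. We have $\fW_T(y)\ge\fW_t(x)+\cL(x,t;y,T)$. If $\fW_T(y)\le1$ for some $|y|\le1$,
then \eqref{DL} on $[t,T]$ gives
\[
\fW_t(x)\le1+\tfrac32(x-y)^2+2A\le X+2x^2\qquad\hbox{for all }x,
\]
where $X=\lceil7+2A\rceil$ is independent of $\fW_t$. By scaling and \eqref{doubling},
$\P(\fW_t(0)\le v)\le q(t/v^3)\le2(2v^3)^{\theta''}q(T)$ for $v\ge1$. So, for integer $K$,
\[
q(T)\le\P(\fW_t\le Q-1)+2q(T)\sum_{v\ge K}(2v^3)^{\theta''}\P(X=v).
\]
Since $X$ is tame, we can fix $K$, independently of $T$, such that
$\P(\fW_t\le Q-1)\ge q(T)/2$.

Let $s^3=8t$ and $z=0$. By scaling,
\[
\P(\fS_{0,t}Q_s\le Q-1)\ge\P\big(\fS_{0,1/8}Q(y)\le2s^3y^2\hbox{ for all }y\big).
\]
By \eqref{DL} the function $\fS_{0,1/8}Q$ is continuous and at most $K+4y^2+A\phi^{1/2}$. Hence
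the lower limit of the right side as $s\to\infty$ is at least $\P(\fS_{0,1/8}Q(0)<0)$, which
is positive by \eqref{positive}. Now $\psi_s\le Q_s$. By \eqref{plus} and Harris' inequality,
the probability in \eqref{goal} is at least $cT^{-\theta''}$. This exceeds $s^{-3\theta'}$ for
large $T$. \qed

For $\s=-$, \eqref{value} says that the surface is low at $y$ if some path running backwards
from $y$ has partial weights that are never very negative. We shall show that these weights
must then become large and positive at some time, so that the path can absorb a high
initial surface. A path whose weight stayed nearly constant would be almost geodesic on
small scales, and the next lemma excludes that.

We use a fact due to Bhatia (2023) and, independently, Dauvergne (2023). Almost surely any
two points at different times are joined by a geodesic, and every compact piece of the
interior of any geodesic is part of the unique geodesic between two rational points. For
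$x_0,\dots,x_3\in\R$ write $\cL_{ij}=\cL(x_i,i;x_j,j)$.

\begin{lm}\label{flat}
Let $E_\delta$ be the event that there are $x_0,x_1,x_2\in\R$ and $x_3\in[0,1]$ with
$\cL_{01},\cL_{12},\cL_{23}\ge-\delta$ and $\cL_{03}\le\delta$. Then $\P(E_\delta)\to0$ as
$\delta\downarrow0$.
\end{lm}

\proof
By \eqref{DL}, for $\delta\le1$ such points lie in a random compact set. So the events decrease
to $E_0$. On $E_0$ all four values vanish, because $\cL_{01}+\cL_{12}+\cL_{23}\le\cL_{03}$.

Let ${\mathcal C}$ be the set of pairs $(x_1,x_2)$ for which this last inequality is an equality
for some $x_0,x_3$. Such a pair gives the positions at times $1$ and $2$ of a geodesic on
$[0,3]$, so ${\mathcal C}$ is almost surely countable. If $E_0$ holds for the sheared landscape
$\cL^v$ of \eqref{shear}, then $(y_1,y_2)=(x_1+v,x_2+2v)$ belongs to the set ${\mathcal C}$ of
$\cL$, and
\[
\cL(y_1,1;y_2,2)+2v(y_2-y_1)-v^2=0 .
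\]
Each pair allows at most two values of $v$. Thus, almost surely, $E_0$ holds for $\cL^v$ for
only countably many $v$. Since $\cL^v$ has the law of $\cL$, Fubini's theorem gives
$\P(E_0)=0$. \qed

\proofof{\eqref{goal} for $\s=-$}
We first choose $K$. If $\min_{[-1,1]}f\le2$, take for $x$ in the definition of $\fS$ a point
where this minimum is attained. By Lemma \ref{limit}(i) and \eqref{DL} we get
$\fR_{0,1}f(y)\le B''+2y^2$, with a finite random $B''$ that does not depend on $f$. Fix $K$
with $\P(B''\le K-1)\ge\frac12$. By independence it suffices to find $s,z$ and $r<T$ such that
\begin{equation}\label{goal2}
\P\Big(\min_{[-1,1]}\fR_{r,T}\,\psi_s(\cdot-z)\le2\hbox{ for all }L\in\N\Big)>2s^{-3\theta'} .
\end{equation}
Then \eqref{goal} holds with $t=T+1-r$, as one sees by using partitions of $[r,T+1]$ that
contain $T$.

Take a large $T$ with $q(T)\ge T^{-\theta''}$. For a small $\gamma>0$ let $J=\lceil T^\gamma\rceil$,
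$h^3=T/(3J)$ and $t_i=ih^3$ for $0\le i\le3J$. The \emph{cells} of level $j$ are the intervals
$[kh^2,(k+1)h^2]$, $k\in\Z$, at time $t_{3j}$. A cell of level $j\ge1$ is \emph{bad} if $E_\delta$
occurs after translating and scaling so that $[t_{3j-3},t_{3j}]$ becomes $[0,3]$ and the cell
becomes $[0,1]$. It is \emph{linked} to a cell of level $j-1$ if $\cL\ge-h$ between some points of
the two cells.

By \eqref{DL}, the number $\nu$ of cells to which a given cell is linked has mean at most an
absolute constant $\nu_0\ge1$. Put $\Theta=(4\nu_0)^4$. By Lemma \ref{flat} we can fix
$\delta\in(0,1]$ with $\E[\nu\,\Theta^{{\bf1}\{\rm bad\}}]\le2\nu_0$. A \emph{chain} is a sequence of
linked cells of levels $J,J-1,\dots,0$ that starts at one of the two cells meeting $[-1,1]$.
Different levels use independent time intervals. Hence the sum over all chains of $\Theta$ to
the number of bad cells has mean at most $2(2\nu_0)^J$, and
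\begin{equation}\label{peierls}
\P(\hbox{some chain has at least $J/4$ bad cells})\le2(2\nu_0)^J\Theta^{-J/4}=2^{1-J}.
\end{equation}
Also, by \eqref{DL} and scaling, outside an event of probability $Ce^{-c\sqrt J}$,
\begin{equation}\label{global}
\cL(x,r;y,T)\le-\frac{(x-y)^2}{2T}+\sqrt J\,T^{1/3}\qquad\hbox{for all }x,\ |y|\le1,\ 0\le r<T .
\end{equation}
So with probability at least $q(T)/2$ the event in \eqref{peierls} fails, \eqref{global} holds,
and $\fW_T(y)\le1$ for some $|y|\le1$. We work on this event.

Let $\Pi$ be any partition of $[0,T]$ containing the times $t_i$. By \eqref{value} there is a
path ending at $y$ whose weight from any time of $\Pi$ to time $T$ is at least $-2$. Let $x_i$ be
its position at time $t_i$ and $\ell_i$ its weight from $t_i$ to $T$. By \eqref{global},
$|x_i|\le JT^{2/3}$. We claim that
\begin{equation}\label{gain}
\ell_i\ge\delta h/2\qquad\hbox{for some }i<3J .
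\end{equation}
Suppose not. Then $\cL(x_i,t_i;x_j,t_j)\ge\ell_i-\ell_j\ge-\delta h$ for all $i<j$, if $T$ is large. So
the cells of the points $x_{3j}$ form a chain, and whenever the cell of level $j$ is not bad,
$\cL(x_{3j-3},t_{3j-3};x_{3j},t_{3j})>\delta h$. Summing over $j$,
\[
\cL(x_0,0;y,T)\ge\big(\tfrac34-\tfrac14\big)J\delta h=c\,\delta J^{2/3}T^{1/3}.
\]
This contradicts \eqref{global} for large $T$, and \eqref{gain} is proved.

Define $s$ by $s(K+2)=\delta h/2$. With $i$ from \eqref{gain}, let $z$ be a point of $s^2\Z$ nearest
to $x_i$. Then $\psi_s(x_i-z)\le s(K+2)\le\ell_i$ for every $L$. The part of the path after time
$t_i$ therefore shows that
\[
\big(\fR^{\Pi\cap[t_i,T],0}\,\psi_s(\cdot-z)\big)(y)\le2\qquad\hbox{for all }L .
\]
The pair $(i,z)$ lies in a deterministic set of at most $CJ^3$ pairs. One pair works for all
$\Pi$: otherwise each pair fails for some partition, and all fail for a common refinement. By a
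union bound there is a deterministic pair for which the probability in \eqref{goal2}, with
$r=t_i$, is at least $cJ^{-3}T^{-\theta''}$. Since $s^3=cT/J$, this proves \eqref{goal2} for large
$T$, provided that $\theta''+3\gamma<\theta'(1-\gamma)$. \qed

\section{Bounds for the order parameter}\label{s6}

\begin{theo}\label{lower}
For every wall process and every $\theta'>\underline\theta$ there are $H,c>0$ such that, for all
large $\bn$,
\[
\P\big(W_n\le H+\tfrac12|\cdot|\big)\ge c\,\bn^{-\theta'} .
\]
For the harness, also $\P(W_n(0)=0)\ge c\,\bn^{-\theta'}$.
\end{theo}

\proof
Take $K,s,t,z$ from Lemma \ref{block} and $L$ large. We first transfer that lemma to the wall
process. Consider $m$ steps at scale $N$, where $N\to\infty$ and $m/N\to t$, and take $a'=0$.
Suppose that the surface starts below $\psi_s(\cdot-z)$. The right side of \eqref{apriori} has
slope less than $2L$ at infinity, if $L$ is large. So, with probability as close to one as we
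wish, the surface ends below $\psi$ outside a large interval $[-M,M]$. On $[-M,M]$ we use Lemma
\ref{sandwich}(i),(iii) and Lemma \ref{limit}, and the errors are absorbed by the margin $1$ in
Lemma \ref{block}.

It follows that there are $N_*$ and $\delta>0$ with the following property. If $N\ge N_*$ and
$|m/N-t|\le\delta$, there is an event of probability at least $s^{-3\theta'}$, determined by the
noise of the $m$ steps, on which a surface that starts below $\psi_{sN^{1/3}}(\cdot-zN^{2/3})$ ends
below $\psi_{N^{1/3}}$, in the original units. This holds for every $a$ and for every translate.

Let $n'\le n$ be large. Put $N_0=n'(s^3-1)/t$ and $N_k=s^{-3k}N_0$, so that
$\sum_{k\ge1}tN_k=n'$. Let $k_1$ be the last index with $N_k\ge N_*$. Cut $(n-n',n]$ into consecutive
intervals of lengths $m_1,\dots,m_{k_1}$, with $m_k=\lfloor tN_k\rfloor$ for $k\ge2$. Then
$m_1=tN_1+O(\log n')$. Taking $N_*\ge1/\delta$, we can use the property at scale $N_k$ in the $k$th
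interval. We choose the translations so that successive profiles match and the last one is
centered at the origin. By independence, for some deterministic $x_0$,
\[
\P\big(W_n\le\psi_{N_{k_1}^{1/3}}\big)\ge s^{-3\theta'k_1}\,
\P\big(W_{n-n'}\le\psi_{N_0^{1/3}}(\cdot-x_0)\big),
\]
and $s^{-3\theta'k_1}\ge N_0^{-\theta'}$. If $N_*$ is large, the profile on the left is below
$H+\frac12|\cdot|$, with $H=KsN_*^{1/3}$.

It remains to choose $n'\le C\bn$ so that the last probability is at least $\frac12$. If
$n\le2C_2a^{-3/2}$, take $n'=n$; the probability is then one. Otherwise take
$n'=\lceil C_2a^{-3/2}\rceil$. At scale $a^{-3/2}$ the profile is a translate of
$\psi_v\ge\max\{v,|\cdot|/v\}$, where $v\to\infty$ with $C_2$. By Lemma \ref{tight} it is exceeded
with probability at most $Cv^2e^{-cv}$, which is less than $\frac12$ for a large constant $C_2$.

For the harness, apply the bound at time $n-l$, where $l\ge2H$ is a fixed even integer. With
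positive probability $\s\eps\le-1$ at all the sites of the last $l$ rows that influence $W_n(0)$.
Then $W_n(0)\le(H+l/2-l)^+=0$. \qed

Since $q$ does not depend on the model, we may use the harness to estimate the exponents. For a
nearest neighbor path $\pi=(\pi_0=0,\pi_1,\dots)$ put
\[
w_k(\pi)=\sum_{j=0}^{k-1}\big(\eps_{-j}(\pi_j)-\s a\big),\qquad M_k=\max_\pi w_k(\pi).
\]
Iterating \eqref{harness} shows that $W_n(0)$ has the law of
\begin{equation}\label{paths}
\max_{0\le k\le n}M_k\quad(\s=+),\qquad\qquad \min_\pi\max_{0\le k\le n}\big(-w_k(\pi)\big)\quad(\s=-).
\end{equation}
These variables increase in $n$ to a limit $W_\infty$, which by compactness is given by the same
formula with infinite paths. For $a>0$, Lemma \ref{tight} gives $\E W_\infty\le Ca^{-1/2}$. By (F1) the
variables $|M_k+\s ak|/k^{1/3}$ are tame.

\begin{lm}\label{finite}
We have $\overline\theta\le\frac13$ if $\s=+$ and $\overline\theta\le\frac43$ if $\s=-$.
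\end{lm}

\proof
Let $\s=+$ and $a>0$. Then $M_k\to-\infty$, so $W_\infty$ is attained. For an integer $v\ge0$, restart
from the end of a maximizing path at the first $k$ with $M_k\ge v$. The remaining noise is fresh,
so
\[
\P(v\le W_\infty<v+1)\le\P(W_\infty\ge v)\,\P(W_\infty<1).
\]
Summing over $v$ gives $1\le(1+\E W_\infty)\P(W_\infty<1)$. Hence $\rho_n(a)\ge ca^{1/2}$ for all $n$.
Taking $n\ge a^{-3/2}$ in Corollary \ref{upcor} gives $\overline\theta\le\frac13$.

Let $\s=-$ and $a=0$. The push of the wall at $(i,k)$ is
\[
\Delta_k(i)=\big(\eps_k(i)-\min\{W_{k-1}(i-1),W_{k-1}(i+1)\}\big)^+ ,
\]
and $\E\Delta_k(i)\le2\rho_{k-1}(0)$, since $\E(\eps-x)^+\le e^{-x}$ for $x\ge0$. Let $n$ be even. Summing
along the path from $(0,n)$ to $(0,2n)$ that maximizes the sum of the noise,
\[
0\le W_{2n}(0)\le W_n(0)-\sum\eps+\sum\Delta .
\]
With probability at least $\frac12$, $W_n(0)\le Cn^{1/3}$. Independently, $\sum\eps\ge(C+1)n^{1/3}$
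with probability bounded below, by the Tracy--Widom limit of Johansson (2000). The maximal
distance of the path from the axis, divided by $n^{2/3}$, is tight (Basu, Ganguly and Zhang
(2021), Section 4). So, with probability bounded below, the total push in a deterministic box of
$C'n^{5/3}$ sites is at least $n^{1/3}$. Thus $\max_{n\le k\le2n}\rho_k(0)\ge cn^{-4/3}$, and Corollary
\ref{upcor} gives $\overline\theta\le\frac43$. \qed

\proofof{Theorem \ref{main}}
By Lemma \ref{finite}, $\underline\theta$ is finite. Corollary \ref{upcor} and Theorem \ref{lower}
give, for every wall process and every $k>0$,
\[
\bn^{-\underline\theta+o(1)}\le\E e^{-kW_n(0)}\le\bn^{-\overline\theta+o(1)} .
\]
Wall processes of both signs exist, so $\overline\theta\le\underline\theta$. This proves (i) and (ii);
for the contact density note that $\P(W_n(0)=0)\le\rho_n(a)$. Only the lower bounds in (iii) remain.

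Let $\s=+$ and $t_k=e^{k^2}$. By \eqref{plus}, for $T\ge t_{k+1}$,
\[
\fR_{-T,0}0(y)\ge\cL(0,-t_{k+1};0,-t_k)+\cL(0,-t_k;y,0).
\]
The first terms are independent, and almost surely they exceed $t_{k+1}^{1/3}$ infinitely often. By
\eqref{DL}, scaling and the Borel--Cantelli lemma, the second term is eventually at least
$-kt_k^{1/3}$ for all $|y|\le1$. Hence $q(T)\to0$. Lemma \ref{upper} then applies with $\Lambda=4$ and
some $R$, and $\theta_+>0$.

Let $\s=-$, and consider the harness with $a>0$. For each $k$ choose a path $\pi_0,\dots,\pi_k$
attaining $M_k$, as a function of the first $k$ rows of noise. Call $k$ \emph{good} if this path has
an infinite continuation with $w_l\ge w_k+1$ for all $l>k$. This has probability at least
$\P(\eps\ge H+1)\P(W_\infty\le H)$. If $k$ is good, then $M_l\ge M_k+1$ for all $l>k$. Also
$M_k\ge-W_\infty$ for all $k$. So the number of good $k<n$ is at most $M_n+W_\infty$, whose mean is
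$an+o(n)$. We conclude that $\P(W_\infty\le H)\le C_Ha$. On the other hand, for $\theta'>\theta_-$,
Theorem \ref{lower} provides $H$ with $\P(W_\infty\le H)\ge ca^{3\theta'/2}$ for all small $a$. Therefore
$\theta_-\ge\frac23$. \qed

\section{The harness and the stochastic equations}\label{s7}

We prove Proposition \ref{examples}; nothing from Sections \ref{s2}--\ref{s6} is used except the
bound \eqref{DL}. For the harness, $S_n$ is the rule \eqref{harness} without the drift and the
positive part, followed by linear interpolation. For the equations,
\[
S_nf(y)=\s\log\int Z(x,n-1;y,n)\,e^{\s f(x)}\,dx,
\]
where $Z$ is the Green's function of $\partial_tZ=\frac12\partial_y^2Z+Z\xi+Z/24$. Alberts, Janjigian,
Rassoul-Agha and Sepp\"al\"ainen (2022) construct $Z$ for all arguments at once. They show that its
ratio to the heat kernel is continuous and positive, and that for times in a bounded interval the
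suprema of this ratio and of its inverse over $|x|,|y|\le M$ have moments of all orders, growing at
most polynomially in $M$. We refer to these as the \emph{short time bounds}.

\medskip\noindent{\bf The free dynamics. }
With $\beta=\alpha N^{1/3}$, we can write $\s S^N_{0,1}f(y)$ as
\begin{equation}\label{kernel}
\max_x\{\s f(x)+\cL_N(x,y)\}\qquad\hbox{or}\qquad
\beta^{-1}\log\int e^{\beta(\s f(x)+\cL_N(x,y))}\,dx .
\end{equation}
In the first case $x,y$ are rescaled lattice points and $\cL_N$ is the rescaled last passage time.
In the second case $\cL_N$ is the rescaled logarithm of $Z$, including the Jacobian of the change of
variables. The following facts are known.
\begin{itemize}
\item[(K1)] $\cL_N$ converges in law to $\cL(\cdot,0;\cdot,1)$, locally uniformly.
\item[(K2)] For some $c>0$ the variables $cj^2+\sup\{\cL_N(x,y):|x-j|\le2,|y|\le2\}$, with $j\in\Z$,
and $-\inf\{\cL_N(x,y):|x|,|y|\le2\}$ are tame, uniformly in $N$. For the harness, only pairs joined
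by a path are included.
\end{itemize}
Statement (K1) is due to Dauvergne and Vir\'ag (2021) for the harness and to Wu (2023) for the
equations. For the harness, (K2) is the estimate for passage times across a parallelogram of Basu,
Ganguly and Zhang (2021, Theorem 4.2), as long as the displacement is at most $N/2$. For larger
displacements the sum of the $\eps$ along the best path exceeds $v-cN$ with probability at most
$Ce^{-c(N+v)}$ (Johansson (2000)), and a union bound applies. For the equations,
$\cL_N(x,y)+(x-y)^2$ is stationary in each variable, by shear invariance. Its absolute value at one
point is tame (Corwin and Ghosal (2020a,b)), and so are its increments over a distance $d\le1$,
divided by $\sqrt d$ (Corwin, Ghosal and Hammond (2021), Theorem 1.3). Kolmogorov's chaining argument
gives (K2); bounded values of $N$ are covered by the short time bounds.

If $|f|\le L\phi$, then by (K2) and a union bound over $j$ we have $\s f(x)+\cL_N(x,y)\le D-cx^2/2$ for
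all $x$ and $|y|\le2$, with $D$ tame. Restricting $x$ to $[-2,2]$ gives a lower bound for
\eqref{kernel} whose negative is tame. This proves (F1). It also shows that, for $y$ in a compact set,
$x$ can be restricted to a large compact set with an error that is small in probability, uniformly
in $N$. Then (F2) follows from (K1), with Laplace's method in the second case.

\medskip\noindent{\bf The wall of the harness. }
Properties (W1) and (W3) are clear. Let $\zeta_n$ interpolate the values
$2+2|\eps_n(i-1)|+2|\eps_n(i+1)|$ at the sites $i$ with $(i,n-1)\in\Gamma$. If $F\ge W_{n-1}\vee\zeta_n$,
then at each site $j$ of row $n$ the number $S_nF(j)-a$ is at least the proposed height and at least
$1+|\eps_n(j)|$. Hence $W_n\le S_nF-a$.

\medskip\noindent{\bf The wall of \eqref{mn1}. }
For Lipschitz drifts and nonnegative continuous data of subexponential growth, the equation is well
posed and solutions are ordered as their data and drifts are (Shiga (1994)). The solution of
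\eqref{mn1} is the decreasing limit, as $M\to\infty$, of the solutions with $u^{1+p}$ replaced by
$u(u\wedge M)^p$. It inherits the comparison principle and lies below the solution of the linear
equation. This is (W1).

By the short time bounds, the variables
\[
X_j=\sup_{n-1<t\le n}\ \sup_y\ e^{|y-j|}\int_j^{j+1}Z(x,n-1;y,t)\,dx
\]
have all moments. Let $\zeta_n$ interpolate the values $\log^+(C(X_{j-1}+X_j))$ at the integers $j$, with
$C$ large. In (W2) we may replace $F$ by $F\vee W_{n-1}$. Let $v$ and $\tilde u$ solve the linear
equation and \eqref{mn1} on $[n-1,n]$, both from $e^{-F}$. Then $\tilde u\le u$. On the event
$\{F\ge\zeta_n+H\}$ we have $v\le e^{-H}$ throughout the interval. By uniqueness, the solutions truncated
at levels $M\ge e^{-H}$ agree until $\sup v$ exceeds $e^{-H}$. So on this event $\tilde u$ equals the
solution truncated at $M=e^{-H}$, which by comparison is at least $\exp(-e^{-pH})v$. Taking logarithms,
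$W_n\le S_nF-a+e^{-pH}$.

For every $\chi>0$ the drift in \eqref{mn1} is at most $C_\chi-\chi u$, and so are the truncated drifts
for large $M$. Hence $u$ is below the solution $\bar u$ of the equation with this linear drift. Let
$k\ge2$ and $m=\sup_{t\le T,x}\|\bar u(t,x)\|_k<\infty$. The mild form of the equation and the Burkholder
inequality give
\[
m\le1+C_\chi/\chi+C_k\,m\Big(\int_0^\infty e^{-2\chi t}\,t^{-1/2}dt\Big)^{1/2}.
\]
For large $\chi$ this bounds $m$ independently of $T$ and $a$. Finally
\[
\sup_{|y|\le1}u(n,y)\le e\int\sup_{|y|\le1}Z(x,n-1;y,n)\,u(n-1,x)\,dx,
\]
and the two factors in the integral are independent. Minkowski's inequality and the short time bounds
give (W3).

\medskip\noindent{\bf The wall of \eqref{mn2}. }
By Duhamel's formula,
\[
u(n,y)=e^{S_nW_{n-1}(y)-a}+U^a_n(y),\qquad
U^a_n(y)=\int_{n-1}^n\!\int e^{-a(n-r)}Z(x,r;y,n)\,dx\,dr .
\]
We have $e^{-1}U^0_n\le U^a_n\le U^0_n$. By the short time bounds, the local suprema of $U^0_n$ and
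$1/U^0_n$ have all moments. This gives (W1) and (W3). Define $\zeta_n$ as above, with $C=e$ and
\[
X_j=\sup_{j\le y\le j+1}\ U^0_n(y)\Big/\int_j^{j+1}Z(x,n-1;y,n)\,dx .
\]
If $F\ge W_{n-1}\vee(\zeta_n+H)$, then $U^a_n\le e^{-H}e^{S_nF-a}$, and so $W_n\le S_nF-a+e^{-H}$. \qed

\section*{References}
{\small\parindent0pt\parskip3pt

T. Alberts, C. Janjigian, F. Rassoul-Agha and T. Sepp\"al\"ainen (2022). The Green's function of the
parabolic Anderson model and the continuum directed polymer. arXiv:2208.11255.

A. C. Barato (2010). Nonequilibrium wetting. \emph{J. Stat. Phys.} 138.

R. Basu, S. Ganguly and L. Zhang (2021). Temporal correlation in last passage percolation with flat
initial condition via Brownian comparison. \emph{Comm. Math. Phys.} 383.

M. Bhatia (2023). Duality in the directed landscape and its applications to fractal geometry.
arXiv:2301.07704.

I. Corwin and P. Ghosal (2020a). Lower tail of the KPZ equation. \emph{Duke Math. J.} 169.

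I. Corwin and P. Ghosal (2020b). KPZ equation tails for general initial data. \emph{Electron. J.
Probab.} 25.

I. Corwin, P. Ghosal and A. Hammond (2021). KPZ equation correlations in time. \emph{Ann. Probab.} 49.

D. Dauvergne (2023). The 27 geodesic networks in the directed landscape. arXiv:2302.07802.

D. Dauvergne, J. Ortmann and B. Vir\'ag (2022). The directed landscape. \emph{Acta Math.} 229.

D. Dauvergne and B. Vir\'ag (2021). The scaling limit of the longest increasing subsequence.
arXiv:2104.08210.

J.-D. Deuschel and T. Nishikawa (2007). The dynamic of entropic repulsion. \emph{Stochastic Process.
Appl.} 117.

F. M. Dunlop, P. A. Ferrari and L. R. G. Fontes (2002). A dynamic one-dimensional interface
interacting with a wall. \emph{J. Stat. Phys.} 107.

A. Etheridge and C. Labb\'e (2015). Scaling limits of weakly asymmetric interfaces. \emph{Comm. Math.
Phys.} 336.

P. Faug\`ere and C. Labb\'e (2025). Dynamical interface above a hard wall and reflected SPDE on the
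half-line. arXiv:2509.03328.

P. A. Ferrari, L. R. G. Fontes, B. M. Niederhauser and M. Vachkovskaia (2004). The serial harness
interacting with a wall. \emph{Stochastic Process. Appl.} 114.

T. Funaki and S. Olla (2001). Fluctuations for $\nabla\phi$ interface model on a wall.
\emph{Stochastic Process. Appl.} 94.

O. Garet and R. Marchand (2013). The critical branching random walk in a random environment dies out.
\emph{Electron. Commun. Probab.} 18.

G. Grinstein, M. A. Mu\~noz and Y. Tu (1996). Phase structure of systems with multiplicative noise.
\emph{Phys. Rev. Lett.} 76.

J. M. Hammersley (1967). Harnesses. \emph{Proc. Fifth Berkeley Symp. Math. Statist. Probab.}, Vol. III.

H. Hinrichsen, R. Livi, D. Mukamel and A. Politi (1997). Model for nonequilibrium wetting transitions
in two dimensions. \emph{Phys. Rev. Lett.} 79.

K. Johansson (2000). Shape fluctuations and random matrices. \emph{Comm. Math. Phys.} 209.

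H. Kesten (1987). Scaling relations for 2D-percolation. \emph{Comm. Math. Phys.} 109.

D. Khoshnevisan, K. Kim, C. Mueller and S.-Y. Shiu (2023). Phase analysis for a family of stochastic
reaction-diffusion equations. \emph{Electron. J. Probab.} 28.

M. A. Mu\~noz and T. Hwa (1998). On nonlinear diffusion with multiplicative noise. \emph{Europhys.
Lett.} 41.

A. S. Pikovsky and J. Kurths (1994). Roughening interfaces in the dynamics of perturbations of
spatiotemporal chaos. \emph{Phys. Rev. E} 49.

T. Shiga (1994). Two contrasting properties of solutions for one-dimensional stochastic partial
differential equations. \emph{Canad. J. Math.} 46.

S. Smirnov and W. Werner (2001). Critical exponents for two-dimensional percolation. \emph{Math. Res.
Lett.} 8.

Y. Tu, G. Grinstein and M. A. Mu\~noz (1997). Systems with multiplicative noise: critical behavior
from KPZ equation and numerics. \emph{Phys. Rev. Lett.} 78.

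X. Wu (2023). The KPZ equation and the directed landscape. arXiv preprint.
\par}

\end{document}
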